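\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{main}{Main~Theorem}
\newtheorem*{vanishing}{Vanishing~Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\mbar}{{\overline{M}}}
\newcommand{\so}{{\mathcal{O}}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\spec}{\operatorname{Spec}}

\begin{document}
\title{Cohomology of universal cotangent line bundles on $\mbar_{1,n}$}
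\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
We compute the individual cohomology groups of
$\h^{d}\otimes L_1^{d_1}\otimes\cdots\otimes L_n^{d_n}$ on $\mbar_{1,n}$,
where $\h$ is the Hodge bundle and the $L_i$ are the cotangent lines. When the
$d_i$ have one sign, these groups are sums of spaces of modular forms and their
duals, with multiplicities given by a finite complex of graphs. For arbitrary
exponents, and for every line bundle on $\mbar_{1,n}$, they are the cohomology
of an explicit finite complex. For $d_i\ge0$ we also prove the optimal
vanishing theorem valid for all $d$. This refines Y.-P.~Lee's scheme for the
Euler characteristics.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mbar_{1,n}$ be the stack of stable $n$-pointed complex curves of genus
one, $\h$ its Hodge bundle, and $L_i$ the cotangent line at the $i$-th point.
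For $\bd\in\zz^n$ put $L^{\bd}=\bigotimes L_i^{d_i}$ and $|\bd|=\sum d_i$.
Lee \cite{Lee} gave a scheme for computing
\[
 \chi(\mbar_{1,n},\h^d\otimes L^{\bd}),\qquad d,d_i\in\zz;
\]
see also the later version with Qu \cite{LQ}. For $d=0$ these are the genus one
quantum $K$-invariants of a point. Such invariants have since been
reconstructed from simpler ones by Tang \cite{Ta1,Ta2} and, in all genera, by
Chou, Herr and Lee \cite{CHL}.

These results concern alternating sums. In genus zero nothing is lost when
$d_i\ge0$: Pandharipande \cite{Pa} proved that the higher cohomology vanishes,
and Polishchuk and Rains \cite{PR} described the ring of sections. In genus one
there is higher cohomology, and we know of no computation of the separate groups
beyond classical cases such as $n=1$ or $\bd=0$. The purpose of this paper is to
compute them.

We first describe the answer for $d_i\ge0$. A \emph{graph} $\Gamma$ will have
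vertex set $[n]=\{1,\dots,n\}$ and no loops, and may have multiple edges. Let
$|\Gamma|$ be the number of edges and $\pi(\Gamma)$ the partition of $[n]$ into
connected components. Orient the edges in any way and form the rational function
\[
 x_\Gamma=\prod_{(i,j)\in\Gamma}\frac1{z_i-z_j}.
\]
A \emph{family} is a finite nonempty set $\G$ of graphs closed under deleting
edges. Let $W_{\pi,e}$ be the span of the $x_\Gamma$ with $\Gamma\in\G$,
$\pi(\Gamma)=\pi$ and $|\Gamma|=e$. Let $\Xi$ be the span of the differences
$\xi_{ij}=\xi_i-\xi_j$ of $n$ symbols, and $\Xi_\pi$ its quotient by the
$\xi_{ij}$ with $i,j$ in one block of $\pi$. Define
\begin{equation}\label{e:A}
 A^j_e=\bigoplus_\pi W_{\pi,e}\otimes\Lambda^j\Xi_\pi,\qquad
 \partial(x_\Gamma\otimes\alpha)=\sum_{\ep\in\Gamma}
 x_{\Gamma\setminus\ep}\otimes(\xi_\ep\wedge\alpha).
\end{equation}
Only bridges, the edges whose removal disconnects a component, contribute to the
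sum. We shall see that $\partial:A^j_e\to A^{j+1}_{e-1}$ is a well-defined
differential. Write $h^j_e$ for the dimension of its cohomology at $A^j_e$.

Take for $\G$ the family $\G(\bd)$ of graphs that can be oriented with at most
$d_i$ edges leaving each vertex $i$. Let $p:\mbar_{1,n}\to\mbar_{1,1}$ be the
forgetful map. We prove that
\begin{equation}\label{e:split}
 Rp_*L^{\bd}\cong\bigoplus_{j,e}
 \bigl(\h^{|\bd|-e-j}\bigr)^{\oplus h^j_e}[-j].
\end{equation}
Let $m(k)$ be the dimension of the space of modular forms of weight $k$, so that
$\sum m(k)t^k=1/(1-t^4)(1-t^6)$. On $\mbar_{1,1}$ we have $h^0(\h^k)=m(k)$ and
$h^1(\h^k)=m(-10-k)$. Hence, for all $d\in\zz$,
\begin{equation}\label{e:dim}
 \begin{split}
 \dim H^j(\mbar_{1,n},\h^d\otimes L^{\bd})
 ={}&\sum_e h^j_e\;m(d+|\bd|-e-j)\\
 &+\sum_e h^{j-1}_e\;m(e+j-11-d-|\bd|).
 \end{split}
\end{equation}
There is a similar formula for $d_i\le0$. For exponents of both signs no
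splitting like \eqref{e:split} exists in general, but a larger explicit complex
still computes every group. The full statement is the Main Theorem at the end of
Section~\ref{s:all}.

The computation has three steps.

\textbf{First step:} Push the line bundle forward to the moduli space on which
the marked points may collide. The result is a sheaf of functions with poles on
the diagonals, filtered by the number of poles
(Propositions~\ref{p:push} and~\ref{p:gr}).

\textbf{Second step:} Pass to the universal vector extension of the curve. There
the sheaf has no higher direct images, and its sections can be written down
(Proposition~\ref{p:N}).

\textbf{Third step:} The filtration gives a spectral sequence whose first page is
\eqref{e:A}. Complex multiplication forces all later differentials to vanish
(Proposition~\ref{p:deg}).

In the appendix we find what replaces Pandharipande's theorem in genus one. If
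$n\ge2$, all $d_i\ge0$, and $n_0$ of the $d_i$ are zero, then
\[
 H^j(\mbar_{1,n},\h^d\otimes L^{\bd})=0\ \text{ for all }d
 \quad\Longleftrightarrow\quad j>\frac{n+n_0}2 .
\]
Higher cohomology also occurs for $d=0$, however large the $d_i$ are: we show
that $H^1(\mbar_{1,n},L^{\bd})\ne0$ whenever $n\ge8$ and all $d_i\ge2$. We do not
have a closed formula for the numbers $h^j_e$. They are determined by the ranks
of explicit rational matrices.

Several ingredients are borrowed. The first step rests on a theorem of Eur, Fink
and Larson \cite{EFL}; for $L^{\bd}$ with $d_i\ge0$ the input needed is
already in \cite{Pa,PR}. The acyclicity of the universal vector extension is
due to Coleman \cite{Co} and Laumon \cite{La}. The functions of the second step
are the Kronecker coefficients used by Brown and Levin \cite{BL} and by Fonseca
and Matthes \cite{FM}. The third step is a form of Lieberman's device of
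splitting cohomology by isogenies. The complex \eqref{e:A} resembles the
K\v r\'\i\v z--Totaro model of a configuration space \cite{Kr,To}, with the
Orlik--Terao algebra \cite{OT} in place of the Arnold algebra.

\section{Generalities on diagonals}

Let $R=\cc[g_2,g_3]$, with $g_2,g_3$ of weights $4,6$, and let
$B=\spec R\setminus\{0\}$. Then $\mbar_{1,1}=[B/\cc^*]$, and a free graded
$R$-module with one generator of weight $m$ corresponds to $\h^{-m}$. Put
$X=X_n=\mbar_{1,n}\times_{\mbar_{1,1}}B$. This is the smooth space of stable
pointed curves $(C,p_1,\dots,p_n)$ with a nonzero $\omega\in H^0(\omega_C)$.
For a line bundle $\sL$ on $\mbar_{1,n}$, the group
$H^j(\mbar_{1,n},\h^m\otimes\sL)$ is the weight $m$ part of $H^j(X,\sL)$.

Let $P=P_n$ be obtained in the same way from Hassett's stack \cite{Ha} with all
weights $1/n$. Its curves are smooth, or cycles of rational curves with a marked
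point on each component, and the marked points may coincide. The space $P$ is
smooth, and there are proper maps
\[
 X\xrightarrow{\ \rho\ }P\xrightarrow{\ q\ }B
\]
with $\rho$ birational and $q$ flat. The fibre of $q$ over a smooth curve $E$ is
$E^n/E$.

Let $\Delta_{ij}\subset P$ be the divisor $p_i=p_j$. Near it,
$z_{ij}=\int_{p_j}^{p_i}\omega$ is an analytic local equation, of weight $-1$.
These functions satisfy $z_{ij}+z_{jk}=z_{ik}$. For a partition $\pi$, let
$\Delta_\pi\cong P_{|\pi|}$ be the locus where the points of each block
coincide. Any spanning forest of the blocks gives functions $z_\ep$ that are
coordinates transverse to $\Delta_\pi$. Local statements about coherent sheaves
will be checked in these coordinates, and we read $x_\Gamma$ locally as
$\prod_{\ep\in\Gamma} z_\ep^{-1}$.

For a graph $\Gamma$ put $\Delta_\Gamma=\sum_{\ep\in\Gamma}\Delta_\ep$. A family
$\G$ defines sheaves of rational functions
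\[
 \F=\sum_{\Gamma\in\G}\so_P(\Delta_\Gamma),\qquad
 \F_e=\sum_{\Gamma\in\G,\ |\Gamma|\le e}\so_P(\Delta_\Gamma).
\]

For $S\subset[n]$ with $|S|\ge2$, let $\delta_S$ be the boundary divisor on which
the points of $S$ lie on a rational tail. If $\delta_S$ meets $\delta_T$, then
$S$ and $T$ are nested or disjoint. We have
$\rho^*\Delta_{ij}=\sum_{S\ni i,j}\delta_S$. For $i\notin T$ define
\[
 Z_{i,T}=\sum_{S\ni i,\ S\cap T\ne\emptyset}\delta_S,\qquad
 Z_i=Z_{i,[n]\setminus i}.
\]
The standard comparison of cotangent lines under forgetful maps gives
\begin{equation}\label{e:L}
 L_i=\h(Z_i).
\end{equation}
Call a divisor \emph{positive} if it is given as a sum
$D=\sum_{a=1}^kZ_{i_a,T_a}$. Let $\G(D)$ consist of the graphs obtained by
choosing, for each $a$, at most one edge from $i_a$ to $T_a$. In particular
$\G(\sum d_iZ_i)=\G(\bd)$ when all $d_i\ge0$.

The group $\operatorname{Pic}\mbar_{1,n}$ is generated by $\h$, the $L_i$ and the
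boundary divisors \cite{FV}. The divisor of curves with a nonseparating node has
class $\h^{12}$, so $\h$ and the $\delta_S$ suffice. Since
\[
 \sum_{S\supset T\cup\{i\}}\delta_S
 =\sum_{\emptyset\ne T'\subset T}(-1)^{|T'|+1}Z_{i,T'},
\]
descending induction on $|S|$ writes $\delta_S$ as an integral combination of the
$Z_{i,T}$. Thus every line bundle can be put explicitly in the form
\begin{equation}\label{e:diff}
 \h^m(D_+-D_-),\qquad D_\pm\text{ positive}.
\end{equation}

We regard a graph as the vector of its edge multiplicities, and call $\G$ a
\emph{polymatroid} if it is the set of lattice points of an integral polymatroid.
The following facts are standard \cite[Chapters 44, 46, 48]{Sc}. The members of a
polymatroid supported on a given set of pairs again form a polymatroid. The
maximal members of a polymatroid have the same number of edges, and are the
lattice points of a generalized permutohedron. A lattice point of a Minkowski sum
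of integral polymatroids, or of integral generalized permutohedra, is a sum of
lattice points of the summands. In particular $\G(D)$ is a polymatroid.

Finally, let $U\subset\cc^I$ be a linear subspace contained in no coordinate
hyperplane. Its wonderful variety $\mathbb W$ is the smooth strict transform of
$\mathbb PU$ in the permutohedral variety. An integral generalized permutohedron
$Q\subset\mathbb R^I$ gives a line bundle $\sL_Q$ on $\mathbb W$, generated by
the Laurent monomials $z^v$ with $v\in Q\cap\zz^I$.

\begin{theorem*}[{\cite[Theorem A]{EFL}}]
We have $H^j(\mathbb W,\sL_Q)=0$ for $j>0$, and these monomials span
$H^0(\mathbb W,\sL_Q)$.
\end{theorem*}

\section{Reduction scheme: first step}

\begin{proposition}\label{p:push}
Let $\G$ be a polymatroid, and suppose that $\F\cdot\so_X=\so_X(D)$. Then
$R\rho_*\so_X(D)=\F$. This applies to every positive divisor $D$, with
$\G=\G(D)$.
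\end{proposition}

\begin{proof}
The claim is local on $P$. We may also replace $X$ by any other smooth proper
modification on which $\F$ becomes invertible. Indeed, two such are dominated by
a third, and smooth spaces have rational singularities.

Fix a point of $P$, and let $I$ be the set of pairs $\ep$ for which $\Delta_\ep$
passes through it. We may assume $I\ne\emptyset$. The $z_\ep$ with $\ep\in I$
map a neighbourhood of the point submersively to a linear subspace
$U\subset\cc^I$. The sheaf $\F$ is the pullback of the $\cc[U]$-module $F$
generated by the $x_\Gamma$ with $\Gamma\in\G$ supported on $I$. The maximal such
$\Gamma$ already generate $F$, and they are the lattice points of a generalized
permutohedron $Q$.

Let $\widetilde U$ be the total space of the pullback of $\so_{\mathbb PU}(-1)$
to $\mathbb W$. It is a smooth proper modification of $U$, and
$F\cdot\so_{\widetilde U}$ is the pullback of $\sL_{-Q}$. With $\Sigma$ the
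standard simplex,
\[
 H^j(\widetilde U,F\cdot\so_{\widetilde U})
 =\bigoplus_{b\ge0}H^j(\mathbb W,\sL_{b\Sigma-Q}).
\]
By the theorem just quoted this vanishes for $j>0$. For $j=0$ it is spanned by
the monomials with exponent in some $b\Sigma-Q$. Each of these is a monomial of
degree $b$ times a generator $x_\Gamma$, so $H^0=F$.

For the last assertion, note that at any point of $X$ the sets $S\ni i$ with
$\delta_S$ through the point form a chain. If one of them meets $T$, choose
$j\in T$ in the smallest that does. Then $\rho^*\Delta_{ij}=Z_{i,T}$ near the
point. Hence $\so_X+\sum_{j\in T}\rho^*\so(\Delta_{ij})=\so_X(Z_{i,T})$. Taking
products gives $\F\cdot\so_X=\so_X(D)$.
\end{proof}

\begin{proposition}\label{p:gr}
For every family $\G$, the map $x_\Gamma\otimes f\mapsto fx_\Gamma$ is an
isomorphism
\[
 \bigoplus_\pi W_{\pi,e}\otimes\so_{\Delta_\pi}
 \xrightarrow{\ \sim\ }\F_e/\F_{e-1}.
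\]
The same holds on each fibre $E^n/E$.
\end{proposition}

\begin{proof}
Let $\Gamma\in\G$ have $e$ edges and put $\pi=\pi(\Gamma)$. Away from
$\Delta_\pi$ some edge of $\Gamma$ can be deleted without changing
$\so(\Delta_\Gamma)$, so this sheaf lies in $\F_{e-1}$. Along $\Delta_\pi$, the
ideal of $\Delta_\pi$ is generated by the $z_\ep$ with $\ep\in\Gamma$, and
$z_\ep x_\Gamma=x_{\Gamma\setminus\ep}$ lies in $\F_{e-1}$. Linear relations
among the $x_\Gamma$ continue to hold in the coordinates $z_\ep$. So the map is
well defined and surjective. It is algebraic, because it is unchanged if $z_\ep$
is replaced by an algebraic equation that agrees with it to first order.

Let $e\ge1$, and suppose that a nonzero local section $\sum s_\pi$ is in the
kernel. Choose $\pi$ as fine as possible with $s_\pi\ne0$. Near a general point
of $\Delta_\pi$ all other terms vanish. There $s_\pi$ is represented by a
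function with a pole of order exactly $e$ along the exceptional divisor of the
blow-up of $\Delta_\pi$. Sections of $\F_{e-1}$ have poles of order at most $e-1$
along that divisor, a contradiction. The argument on a fibre is identical.
\end{proof}

\section{Reduction scheme: second step}

For $i\ge2$, the local sections of $\so(\Delta_{i1})$ with polar part $1/z_{i1}$
form a torsor under $\so_P$. Let $Y_i\to P$ be the corresponding bundle of affine
lines. Away from $\Delta_{i1}$ a point of $Y_i$ is the value of such a section,
so $Y_i$ carries a tautological function $f_i$ of weight $1$. Put
\[
 Y=Y_2\times_P\cdots\times_PY_n,
\]
and let $\sS$ be the direct image of $\so_Y$ on $P$. The relative differentials
$\xi_i=df_i$, together with $\xi_1=0$, identify $\Omega^1_{Y/P}$ with
$\so_Y\otimes\Xi$. The relative de Rham complex $\sS\otimes\Lambda^\bullet\Xi$
is an $\so_P$-linear resolution of $\so_P$ by flat modules.

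We need some functions on $Y$. Let $P^\circ\subset P$ be the locus of irreducible
curves. Its complement has codimension at least two. Over $P^\circ$ the smooth
part of the curve is the quotient of $\cc$ by a group of periods of rank $2$ or
$1$, with $\omega=dz$. Let $\sigma,\zeta,\wp$ be the Weierstrass functions with
invariants $g_2,g_3$. Lift the marked points locally to $z_i\in\cc$, with
$z_1=0$. Then $u_i=f_i-\zeta(z_i)$ for $i\ge2$ are fibre coordinates on $Y$.
Put $u_1=0$ and $u_{ij}=u_i-u_j$, and define
\begin{equation}\label{e:kron}
 \sum_{k\ge0}f^{(k)}_{ij}t^k
 =e^{u_{ij}t}\,\frac{\sigma(z_i-z_j+t)}{\sigma(z_i-z_j)}.
\end{equation}
Adding a period to $z_i-z_j$ subtracts the corresponding quasi-period from
$u_{ij}$, so \eqref{e:kron} does not depend on the lifts. It equals
\[
 \exp\Bigl(f^{(1)}_{ij}t-\sum_{k\ge2}\wp^{(k-2)}(z_i-z_j)\frac{t^k}{k!}\Bigr).
\]
Here $f^{(1)}_{i1}=-f^{(1)}_{1i}=f_i$, and for $i,j\ge2$ the addition theorem
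gives
\[
 f^{(1)}_{ij}=f_i-f_j+\frac12\,\frac{\wp'(z_i)+\wp'(z_j)}{\wp(z_i)-\wp(z_j)}.
\]
Thus $f^{(k)}_{ij}$ is an explicit rational function over $\qq$ of $g_2$, $g_3$,
the $\wp(z_l)$, the $\wp'(z_l)$ and the $f_l$. It has weight $k$, and
\begin{equation}\label{e:df}
 df^{(k)}_{ij}=f^{(k-1)}_{ij}\,\xi_{ij}.
\end{equation}

By \eqref{e:kron}, the only pole of $f^{(k)}_{ij}$ over $P^\circ$ is a simple
pole along $\Delta_{ij}$. As $Y$ is smooth, $f^{(k)}_{ij}$ is a global section of
$\sS(\Delta_{ij})$. Along $\Delta_{ij}$, with equal lifts $z_i=z_j$, its polar
part is $r_k(u_{ij})/z_{ij}$, where
\[
 \sum_kr_k(u)t^k=e^{ut}\sigma(t).
\]
For $k\ge1$ the polynomial $r_k\in R[u]$ has degree $k-1$ and leading coefficient
$1/(k-1)!$. In particular $r_1=1$ and $r_2=u$, so $u_{ij}$ is a regular function
on all of $Y|_{\Delta_{ij}}$. Let $\cc[u]_\pi$ be the polynomial ring in
$n-|\pi|$ variables generated by the $u_{ij}$ with $i,j$ in one block of $\pi$.

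\begin{proposition}\label{p:vec}
$Rq_*(\sS\otimes\so_{\Delta_\pi})=\so_B\otimes\cc[u]_\pi$.
\end{proposition}

\begin{proof}
Choose a representative in each block, with $1$ among them. The torsors $Y_i$ of
the representatives and the functions $u_{ij}$ define a map from
$Y|_{\Delta_\pi}$ to the product of $\mathbb A^{n-|\pi|}$ with the space $Y$
belonging to $P_{|\pi|}$. It is a map of torsors, hence an isomorphism. So it is
enough to show $Rq_*\sS=\so_B$. Since $R\rho_*\so_X=\so_P$, we may work on $X$.

We use induction on $n$, the case $n=1$ being trivial. Let
$\phi:X_n\to X_{n-1}$ be the universal curve. The $Y_i$ with $i<n$ are pulled
back by $\phi$. It remains to show $R\phi_*\sS'=\so$, where $\sS'$ is the
algebra of functions on $Y_n$.

On a fibre $C$ of $\phi$, the torsor $Y_n$ is pulled back from the Weierstrass
cubic $C'$ to which $(C,p_1)$ contracts. It is nontrivial on $C'$, since
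$h^0(C',\so(p_1))=1$, and $H^1(C',\so)=H^1(C,\so)$. Its class therefore generates
the line bundle $R^1\phi_*\so$. Filter $\sS'$ by degree. Each graded piece is
$\so$, and the connecting map from $\phi_*$ of the $k$-th piece to $R^1\phi_*$ of
the previous one is $\pm k$ times this class. It is an isomorphism for $k\ge1$.
Hence $\phi_*\sS'=\so$ and $R^1\phi_*\sS'=0$.
\end{proof}

For a family $\G$ let $N_e$ be the graded $R$-module spanned by the products
\begin{equation}\label{e:prod}
 \prod_{\ep\in\Gamma}f^{(k_\ep)}_\ep,\qquad
 \Gamma\in\G,\quad|\Gamma|\le e,\quad k_\ep\ge1,
\end{equation}
and put $N(\G)=\bigcup_eN_e$.

\begin{proposition}\label{p:N}
The module $N_e$ is free, $Rq_*(\F_e\otimes\sS)=N_e\otimes_R\so_B$, and
\[
 N_e/N_{e-1}=\bigoplus_\pi W_{\pi,e}\otimes R\otimes\cc[u]_\pi.
\]
\end{proposition}

\begin{proof}
Denote the right side of the last formula by $M_e$. By Propositions~\ref{p:gr}
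and~\ref{p:vec}, the sheaves $\F_e\otimes\sS$ have no higher direct images, and
there are exact sequences
\[
 0\to q_*(\F_{e-1}\otimes\sS)\to q_*(\F_e\otimes\sS)\to M_e\otimes_R\so_B\to0.
\]
If $|\Gamma|=e$, then \eqref{e:prod} is a global section of the middle term, with
image $x_\Gamma\otimes\prod r_{k_\ep}(u_\ep)$. The $r_k$ form an $R$-basis of
$R[u]$, and the $u_\ep$ with $\ep\in\Gamma$ generate $\cc[u]_{\pi(\Gamma)}$. So
these images span $M_e$. Since $H^0(B,\so)=R$, induction on $e$ shows that
$N_e=H^0(P,\F_e\otimes\sS)$ and $N_e/N_{e-1}=M_e$. The other assertions follow.
\end{proof}

Consequently $Rq_*\F$, with its filtration, is represented by the complex of free
graded $R$-modules
\[
 K(\G)=N(\G)\otimes\Lambda^\bullet\Xi.
\]
The differential is given by \eqref{e:df}, and $\Xi$ has weight $1$.

\section{Reduction scheme: third step}

\begin{proposition}\label{p:deg}
For every family $\G$, the complex $K(\G)$ is quasi-isomorphic to a complex of
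free graded $R$-modules with zero differential, which has $h^j_e$ generators of
degree $j$ and weight $e+j$ for each $j$ and $e$.
\end{proposition}

\begin{proof}
Consider the spectral sequence of the filtration by the $N_e$. Its differentials
are maps $\partial_r:E_r^{e,j}\to E_r^{e-r,j+1}$, where $j$ is the cohomological
degree. By Proposition~\ref{p:N}, $\partial_0$ is the de Rham differential of
$\cc[u]_\pi\otimes\Lambda^\bullet\Xi$, whose cohomology is
$\Lambda^\bullet\Xi_\pi$. Thus $E_1^{e,j}=A^j_e\otimes R$. The element
$x_\Gamma\otimes\alpha$ is represented by
$\prod_{\ep\in\Gamma}f^{(1)}_\ep\otimes\alpha$, for any lift of $\alpha$. Since
$df^{(1)}_\ep=\xi_\ep$, the map $\partial_1$ is given by \eqref{e:A}. This shows
that $\partial$ is a well-defined differential, and that $E_2^{e,j}$ is free on
$h^j_e$ generators of weight $e+j$.

We claim that $\partial_r=0$ for $r\ge2$. Assume this for all smaller $r\ge2$.
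Then the pages and differentials before $\partial_r$ are obtained from complexes
of vector spaces by tensoring with $R$. So for $b\in B$ the specialization of
$(E_r,\partial_r)$ at $b$ is the $r$-th page for $K(\G)\otimes_R\cc(b)$. The
$\Delta_\pi$ are flat over $B$. By base change, this last spectral sequence is
that of the filtered sheaf $\F$ on the fibre $q^{-1}(b)$. Curves with complex
multiplication are Zariski dense in $B$, and $E_r$ is free. It therefore suffices
to prove $\partial_r=0$ on $E^n/E$ when $E$ has complex multiplication.

Choose $\gamma\in\operatorname{End}(E)\subset\cc$, nonzero, such that
$\gamma/|\gamma|$ is not a root of unity. One may add a large integer to any
non-real endomorphism, because a quadratic field contains finitely many roots of
unity. Multiplication by $\gamma$ is an \'etale map of $E^n/E$ to itself, and
$\Delta_\Gamma\le\gamma^*\Delta_\Gamma$. Hence the trace
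\[
 (Tf)(z)=\sum_{\gamma w=z}f(w)
\]
maps $\gamma_*\F_e$ to $\F_e$ for each $e$. It induces an endomorphism of the
spectral sequence.

We compute $T$ on $E_1$. Let $f$ be a section of $\gamma_*\so(\Delta_\Gamma)$
near a point $z\in\Delta_\pi$, where $|\Gamma|=e$ and $\pi=\pi(\Gamma)$. A
preimage $w\notin\Delta_\pi$ misses some $\Delta_\ep$ with $\ep\in\Gamma$, so it
contributes a section of $\F_{e-1}$. At a preimage $w\in\Delta_\pi$ we have
$x_\Gamma(w)=\gamma^ex_\Gamma(z)$. So $T$ acts on
$W_{\pi,e}\otimes\so_{\Delta_\pi}$ as $\gamma^e$ times the trace of
$\gamma:\Delta_\pi\to\Delta_\pi$. On $H^j(\Delta_\pi,\so)$ the pullback by
$\gamma$ is $\bar\gamma^{\,j}$, and pullback followed by trace is the degree
$|\gamma|^{2(|\pi|-1)}$. Therefore $T$ acts on
$W_{\pi,e}\otimes H^j(\Delta_\pi,\so)$ by
\[
 \gamma^e\,\bar\gamma^{-j}\,|\gamma|^{2(|\pi|-1)}
 \in\mathbb R_{>0}\cdot\gamma^{e+j}.
\]
The differential $\partial_r$ lowers $e+j$ by $r-1$. For $r\ge2$, $T$ has no
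common eigenvalue on its source and target. This proves the claim.

Each $H^j(K(\G))$ now has a finite filtration with free graded quotients
$E_2^{e,j}$, so it is their direct sum. A bounded complex with free cohomology is
quasi-isomorphic to its cohomology.
\end{proof}

\begin{corollary}\label{c:pos}
Let $D$ be a positive divisor and $\G=\G(D)$. Then
\[
 Rp_*\so(D)\cong\bigoplus_{j,e}(\h^{-e-j})^{\oplus h^j_e}[-j].
\]
In particular \eqref{e:split} and \eqref{e:dim} hold when all $d_i\ge0$.
\end{corollary}

\begin{proof}
Combine Propositions~\ref{p:push}, \ref{p:N} and~\ref{p:deg}, and use
\eqref{e:L}.
\end{proof}

For example, let $n=2$ and $D=a\delta_{\{1,2\}}$ with $a\ge1$. Writing
$x=1/z_{12}$, the complex \eqref{e:A} has basis $1,x,\dots,x^a,\xi_{12}$, with
$\partial x=\xi_{12}$. The surviving classes $1,x^2,\dots,x^a$ correspond to
$1,\wp,\dots,\wp^{(a-2)}$.

\begin{corollary}\label{c:neg}
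Let $b_i\ge0$, not all zero, and put $a_S=|S|-2+\sum_{i\in S}b_i$. Let $\G$ be
the family of graphs with at most $a_S$ edges inside each $S$ with $|S|\ge2$. Put
$c_e=\sum_j(-1)^j\dim A^j_{e-j}$. Then
\begin{equation}\label{e:neg}
 Rp_*L^{-\bb}\cong\bigoplus_e\bigl(\h^{e-|\bb|-n+1}\bigr)^{\oplus c_e}[1-n].
\end{equation}
\end{corollary}

\begin{proof}
Put $D=\sum a_S\delta_S$. The canonical class of $\mbar_{1,n}$ is
$\h^{n-11}(\sum(|S|-2)\delta_S)$, so
\[
 \omega_p\otimes L^{\bb}=\h^{|\bb|+n-1}(D).
\]
The $L_i$ are nef and big. By the relative Kawamata--Viehweg theorem, $\so(D)$
has no higher direct images under $\rho$ or under $p$. We show that
$\rho_*\so(D)=\F$.

Assign to a nonempty set of pairs with union $S$ the number $a_S$. This function
is nonnegative, nondecreasing, and submodular on intersecting sets, so $\G$ is a
polymatroid \cite[Chapter 48]{Sc}. Let $a'_S$ be the largest number of edges
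inside $S$ in a member of $\G$, and put $D'=\sum a'_S\delta_S$. A union of members
of $\G$ on disjoint vertex sets belongs to $\G$. Given sets $S$ that are pairwise
nested or disjoint, we can therefore attain all their $a'_S$ with a single graph:
treat the sets in increasing order, each time extending the union of the earlier
choices inside $S$ to a maximal member supported in $S$. Hence
$\F\cdot\so_X=\so_X(D')$, and $\rho_*\so(D')=\F$ by Proposition~\ref{p:push}.

If $b_i>0$ for some $i\in S$, then $a'_S=a_S$: join $i$ to every other $l\in S$
by $b_l+1$ edges and add $b_i-1$ further edges at $i$ inside $S$. Otherwise
$a'_S=0$. In that case a section of $\rho_*\so(D)$ has no pole along
$\Delta_{ij}$ for $i,j\in S$, hence none along $\delta_S$. So
$\rho_*\so(D)=\rho_*\so(D')=\F$.

Proposition~\ref{p:deg} now applies to $\so(D)$. Since $R^jp_*\so(D)=0$ for
$j>0$, we have $h^j_e=0$ for $j>0$, and thus $h^0_e=c_e$. Relative duality gives
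\eqref{e:neg}.
\end{proof}

\section{Reduction scheme: arbitrary line bundles}\label{s:all}

Let $\sL=\h^m(D_+-D_-)$ as in \eqref{e:diff}, where $D_\pm$ has $k_\pm$ summands.
Let $V$ be the $\cc$-span of the products $\prod_{\ep\in\Gamma}f^{(1)}_\ep$ with
$\Gamma\in\G(D_-)$, and let $v=\dim V$. The space $V$ is graded and is stable
under the operators $\partial/\partial u_i$. Choose a homogeneous basis $s_l$ of
$V$, with dual basis $s_l^*$, and put $\theta=\sum s_l^*\otimes s_l$. Define
\[
 K^j=\bigoplus_{\substack{r+s=j\\ r,s\ge0}}
 \Lambda^{r+1}V^*\otimes N\bigl(\G(D_++rD_-)\bigr)\otimes\Lambda^s\Xi,
\]
with differential
\[
 \theta\wedge{}\ +\ (-1)^r\sum_{i\ge2}\xi_i\wedge\frac{\partial}{\partial u_i}.
\]
Here $\partial/\partial u_i$ acts on both of the first two factors. The part
$K_{(k)}$ of weight $k$ is a finite-dimensional complex defined over $\qq$, and
\eqref{e:prod} gives an explicit spanning set for it.

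\begin{proposition}\label{p:all}
Choose $a\ge0$ with $m+4a\ge k_++(v-1)k_-+n-1$. Then $H^j(\mbar_{1,n},\sL)$ is
the $j$-th cohomology of the total complex of
\begin{equation}\label{e:all}
 K_{(m+4a)}\oplus K_{(m+6a)}\xrightarrow{\ (g_3^a,\,-g_2^a)\ }K_{(m+10a)},
\end{equation}
where the source is placed in column $0$.
\end{proposition}

\begin{proof}
The sections $1$ and $f^{(1)}_{ij}$ generate $\so(\Delta_{ij})$ on $Y$. Hence $V$
generates $\so(D_-)$ on $Y\times_PX$. On that space the Koszul complex
\[
 0\to\so(D_+-D_-)\xrightarrow{\theta}V^*\otimes\so(D_+)
 \xrightarrow{\theta}\Lambda^2V^*\otimes\so(D_++D_-)\xrightarrow{\theta}\cdots
\]
is exact. The operators $\partial/\partial u_i$ define flat connections relative
to $X$ on its terms, and they annihilate $\theta$. Taking relative de Rham
complexes, we get a resolution of $\so_X(D_+-D_-)$. By
Propositions~\ref{p:push} and~\ref{p:N} its terms have no higher direct images
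on $B$, and its direct image is $K\otimes_R\so_B$.

Filter $K$ by $r$, and then by the weight in $\Lambda^{r+1}V^*$. The quotients are
sums of complexes $K(\G(D_++rD_-))$ with $r<v$, shifted in degree, and shifted in
weight by nonpositive amounts. By Proposition~\ref{p:deg} they are
quasi-isomorphic to sums of free modules with generators of weight at most
$k_++(v-1)k_-+n-1$. Now $H^1(\mbar_{1,1},\h^l)=0$ for $l\ge0$. So $K_{(k)}$
computes the cohomology of $\h^k(D_+-D_-)$ for all $k\ge m+4a$. The proposition
follows from the exact sequence
\[
 0\to\sL\xrightarrow{(g_2^a,\,g_3^a)}(\sL\otimes\h^{4a})\oplus(\sL\otimes\h^{6a})
 \xrightarrow{(g_3^a,\,-g_2^a)}\sL\otimes\h^{10a}\to0.\qedhere
\]
\end{proof}

\begin{remark}
For $\bd=(9,-1,-1)$ the complex $Rp_*L^{\bd}$ is not a sum of shifted vector
bundles, so the sign conditions in \eqref{e:split} and \eqref{e:neg} cannot be
dropped. By base change, it suffices to show that $h^0$ jumps on the fibre over
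the nodal curve.

Write the cubic as $y^2=F(x)$. Let $\varphi_a$, for $a=0,2,3,\dots$, be the
monomial $x^k$ or $x^ky$ with a pole of order $a$ at $p_1$. We have
\[
 \textstyle\sum d_iZ_i=8\delta_{\{1,2\}}+8\delta_{\{1,3\}}
 -2\delta_{\{2,3\}}+7\delta_{\{1,2,3\}}.
\]
A combination of the $\varphi_a(p_2)\varphi_b(p_3)$ with $a+b\le7$ that vanishes
twice along $p_2=p_3$ gives a section on the fibre. On a smooth fibre these are
all the sections. A symmetric combination vanishes twice as soon as it vanishes,
and this imposes $7$ conditions for every $F$. On antisymmetric combinations, the
number of conditions is the dimension of the span of the Wronskians
$\varphi_a\varphi_b'-\varphi_b\varphi_a'$, taken with $x'=y$. This span is
\[
 \langle y,\ xy,\ x^2y\rangle\oplus
 \langle F,\ xF,\ F_x,\ xF_x,\ x^2F_x\rangle .
\]
By Sylvester's formula for the resultant, its dimension drops exactly when $F$
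has a multiple root.
\end{remark}

We collect the results of Corollaries~\ref{c:pos} and~\ref{c:neg} and
Proposition~\ref{p:all}.

\begin{main}
Let $n\ge1$, $j\ge0$ and $d,d_i\in\zz$.
\begin{enumerate}
\item The group $H^j(\mbar_{1,n},\h^d\otimes L^{\bd})$, and more generally $H^j$
of any line bundle on $\mbar_{1,n}$, is the cohomology of the explicit
finite-dimensional complex \eqref{e:all}.
\item If all $d_i\ge0$, then $Rp_*L^{\bd}$ splits as in \eqref{e:split}. The
dimension of $H^j(\mbar_{1,n},\h^d\otimes L^{\bd})$ is given by \eqref{e:dim},
where the $h^j_e$ are the Betti numbers of the graph complex \eqref{e:A} for
$\G(\bd)$.
\item If $\bd=-\bb\ne0$ and all $d_i\le0$, then $Rp_*L^{\bd}$ splits as in
\eqref{e:neg}. The only groups that can be nonzero are $H^{n-1}$ and $H^n$, of
dimensions
\[
 \sum_ec_e\,m(d+|\bd|+e-n+1)\quad\text{and}\quad
 \sum_ec_e\,m(n-11-d-|\bd|-e).
\]
\end{enumerate}
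\end{main}

\section*{Appendix: The vanishing theorem in genus one}

Throughout the appendix all $d_i\ge0$, and $\one_i$ is the $i$-th unit vector.
Let $n_0$ be the number of indices with $d_i=0$, and put
\[
 \mu(\bd)=\max\bigl(1,\lfloor(n+n_0)/2\rfloor\bigr).
\]

\begin{vanishing}
We have $H^j(\mbar_{1,n},\h^d\otimes L^{\bd})=0$ for all $j>\mu(\bd)$ and all
$d\in\zz$. For each $0\le j\le\mu(\bd)$ this group is nonzero for some $d$.
\end{vanishing}

We need a slight extension of Pandharipande's theorem. The proof is the
induction of \cite[Appendix A]{LQ}.

\begin{lemma}\label{l:zero}
Let $|S|\ge2$ and $a_i\ge0$ for $i\in S$. Then $L^{\ba}\otimes L_\bullet^{-1}$
has no higher cohomology on $\mbar_{0,S\cup\{\bullet\}}$.
\end{lemma}

\begin{proof}
The case $|S|=2$ is trivial, and we use induction on $|S|$. Suppose first that
some $a_k=0$. Let $\phi$ forget the point $k$, and let $D_l$ be its sections. Our
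bundle is $\phi^*(L^{\ba}\otimes L_\bullet^{-1})(\sum a_lD_l-D_\bullet)$. We have
$R\phi_*\so(-D_\bullet)=0$ and $\so(cD_l)|_{D_l}=L_l^{-c}$. So the derived direct
image is a sheaf filtered by the bundles $L^{\ba-c\one_l}\otimes L_\bullet^{-1}$
with $1\le c\le a_l$, to which induction applies.

Suppose now that all $a_i>0$. The $L_i^{a_i}$ are globally generated, and their
number exceeds the dimension, so general sections of them have no common zero.
The Koszul complex is then a finite left resolution of our bundle by sums of
bundles of the kind just treated.
\end{proof}

\begin{proof}[Proof of the Vanishing Theorem]
We prove the vanishing for all $d$ at once, by induction on $n$ and then on
$|\bd|$. If $n=1$ or $\bd=0$, then $\mu(\bd)$ is the dimension and there is
nothing to prove. Assume otherwise.

Suppose that some $d_i\ge2$. By \eqref{e:L} there is an exact sequence
\[
 0\to\h\otimes L^{\bd-\one_i}\to L^{\bd}\to L^{\bd}|_{Z_i}\to0,
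\]
and $\mu(\bd-\one_i)=\mu(\bd)$. Order the components of $Z_i$ by increasing
$|S|$. Then $\so_{Z_i}$ is filtered by the sheaves
$\so_{\delta_S}(-\sum_{i\in T\subsetneq S}\delta_T)$. On
$\delta_S=\mbar_{0,S\cup\{\bullet\}}\times\mbar_{1,n-|S|+1}$ the sum is that of
all boundary divisors of the first factor separating $i$ from $\bullet$. Its
class is $L_i\otimes L_\bullet$. So $L^{\bd}|_{Z_i}$ is filtered by the bundles
\[
 (L^{\bd_S-\one_i}\otimes L_\bullet^{-1})\boxtimes L^{(\bd_{S^c},0)}.
\]
The first factor has no higher cohomology by Lemma~\ref{l:zero}. Since $|S|\ge2$,
we have $\mu(\bd_{S^c},0)\le\mu(\bd)$, and induction applies.

Otherwise we may assume $\bd=(\ba,1)$. Let $\phi$ forget the last point. Then
\[
 L^{\bd}=\phi^*L^{\ba}\otimes\omega_\phi\Bigl(\sum(a_l+1)D_l\Bigr).
\]
The bundle $\omega_\phi(\sum D_l)$ has no $R^1\phi_*$, and its direct image is an
extension of $\so^{n-2}$ by $\h$. Each further pole along $D_l$ contributes a
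negative power of $L_l$. So $R\phi_*L^{\bd}$ is a sheaf filtered by
$\h\otimes L^{\ba}$ and by bundles $L^{\ba-c\one_l}$ with $0\le c\le a_l$. These
have one point fewer than $L^{\bd}$ and at most one more zero exponent, so
induction applies again.

For the second assertion, by \eqref{e:dim} it is enough to show that
\begin{equation}\label{e:nonzero}
 h^0_0\ne0,\qquad h^j_{|\bd|}\ne0\quad\text{for }1\le j<\mu(\bd).
\end{equation}
The first is clear. No member of $\G(\bd)$ has more than $|\bd|$ edges, so for
the second we need only a nonzero cocycle in $A^j_{|\bd|}$. If
$\Gamma\in\G(\bd)$ has $|\bd|$ edges, no bridge, and $\mu(\bd)$ components, then
$x_\Gamma\otimes\Lambda^j\Xi_{\pi(\Gamma)}$ is a nonzero space of cocycles.

If the number of positive $d_i$ is not one, divide those indices into pairs and
at most one triple. Order each group cyclically, and draw $d_i$ edges from $i$ to
the next index. This gives such a $\Gamma$. If $\bd=(d_1,0,\dots,0)$ with
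$d_1\ge2$, draw $d_1$ edges from $1$ to $2$. Finally, if $\bd=(1,0,\dots,0)$,
then $\mu(\bd)=n-1$, and for $1\le j\le n-2$
\[
 \dim A^j_1=(j+1)\binom{n-1}{j+1}>\binom{n-1}{j+1}=\dim A^{j+1}_0.\qedhere
\]
\end{proof}

The bound just proved allows any twist by $\h$. We end by showing that higher
cohomology is present without a twist as well.

\begin{lemma}\label{l:sum}
Let $n\ge2$, $0\le a\le d_{n-1}$ and $c=d_{n-1}+d_n-a\ge2$. Put
$\bd'=(d_1,\dots,d_{n-2},a)$. Then $H^j(\mbar_{1,n-1},\h^d\otimes L^{\bd'})$ is a
direct summand of $H^j(\mbar_{1,n},\h^d\otimes L^{\bd})$.
\end{lemma}

\begin{proof}
Let $\F$ and $\F'$ be the sheaves of $\G(\bd)$ on $P_n$ and of $\G(\bd')$ on
$P_{n-1}\cong\Delta_{n-1,n}$. Pull back by the forgetful map and multiply by
$\wp^{(c-2)}(z_n-z_{n-1})$. This sends $\F'$ into $\F$.

In the other direction, expand in $z_n$ with the other points fixed, and take
the coefficient of $(z_n-z_{n-1})^{-c}$. Suppose that $\Gamma\in\G(\bd)$ has $k$
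edges between $n-1$ and $n$. The coefficient of a section of
$\so(\Delta_\Gamma)$ is zero if $k<c$. Otherwise it lies in a sum of sheaves
$\so(\Delta_{\Gamma'})$, where $\Gamma'$ is obtained by contracting these $k$
edges and adding at most $k-c$ edges at the merged vertex. Orient the added edges
outwards. Then at most $d_{n-1}+d_n-c=a$ edges leave that vertex, so
$\Gamma'\in\G(\bd')$. We obtain a $\cc$-linear map of sheaves from $\F$ to $\F'$.

The composite is multiplication by $(-1)^c(c-1)!$. The two maps change weights by
$c$ and $-c$, and $|\bd|=|\bd'|+c$. Now apply Proposition~\ref{p:push}.
\end{proof}

\begin{corollary}
We have $H^1(\mbar_{1,4},L_1\otimes L_2)\ne0$. If $n\ge8$ and all $d_i\ge2$, then
$H^1(\mbar_{1,n},L^{\bd})\ne0$. If $n\ge22$, then
$H^{11}(\mbar_{1,n},L^{\bd})\ne0$ for all $d_i\ge0$.
\end{corollary}

\begin{proof}
Let $\bd=(1,1,0,0)$, and write $x_{ij}=1/z_{ij}$. The space $A^0_2$ is spanned by
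$x_{12}^2$, $x_{13}x_{24}$, $x_{14}x_{23}$, and two-dimensional spaces of trees
on $\{1,2,3\}$ and on $\{1,2,4\}$. The complex $A^0_2\to A^1_1\to A^2_0$ thus has
dimensions $7,10,3$, and $\partial x_{12}^2=0$. So $h^1_1\ge1$, and \eqref{e:dim}
gives the first assertion.

For the second, use Lemma~\ref{l:sum} to reduce to eight exponents that are all
at least $2$. Then merge them in pairs to obtain $(1,1,0,0)$.

If $n\ge22$, then $\mu(\bd)\ge11$, so $h^{10}_{|\bd|}\ne0$ by \eqref{e:nonzero}.
This contributes to $H^{11}$ in \eqref{e:dim} with the factor $m(0)=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} F.~Brown and A.~Levin, \emph{Multiple elliptic polylogarithms},
arXiv:1110.6917.

\bibitem{CHL} Y.-C.~Chou, L.~Herr and Y.-P.~Lee, \emph{Higher genus quantum
$K$-theory}, arXiv:2305.10137.

\bibitem{Co} R.~Coleman, \emph{Duality for the de Rham cohomology of an abelian
scheme}, Ann. Inst. Fourier \textbf{48} (1998).

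\bibitem{EFL} C.~Eur, A.~Fink and M.~Larson, \emph{Vanishing theorems for
combinatorial geometries}, arXiv:2510.05207.

\bibitem{FM} T.~J.~Fonseca and N.~Matthes, \emph{Towards algebraic iterated
integrals on elliptic curves via the universal vectorial extension},
arXiv:2009.10433.

\bibitem{FV} R.~Fringuelli and F.~Viviani, \emph{On the Picard group scheme of
the moduli stack of stable pointed curves}, arXiv:2005.06920.

\bibitem{Ha} B.~Hassett, \emph{Moduli spaces of weighted pointed stable curves},
Adv. Math. \textbf{173} (2003).

\bibitem{Kr} I.~K\v r\'\i\v z, \emph{On the rational homotopy type of
configuration spaces}, Ann. of Math. \textbf{139} (1994).

\bibitem{La} G.~Laumon, \emph{Transformation de Fourier g\'en\'eralis\'ee},
arXiv:alg-geom/9603004.

\bibitem{Lee} Y.-P.~Lee, \emph{Orbifold Euler characteristics of universal
cotangent line bundles on $\mbar_{1,n}$}, arXiv:math/0005217.

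\bibitem{LQ} Y.-P.~Lee and F.~Qu, \emph{Euler characteristics of universal
cotangent line bundles on $\mbar_{1,n}$}, Proc. Amer. Math. Soc. \textbf{142}
(2014); arXiv:1211.2450.

\bibitem{OT} P.~Orlik and H.~Terao, \emph{Commutative algebras for
arrangements}, Nagoya Math. J. \textbf{134} (1994).

\bibitem{Pa} R.~Pandharipande, \emph{The symmetric function
$h^0(\mbar_{0,n},L_1^{x_1}\otimes\cdots\otimes L_n^{x_n})$}, J. Algebraic Geom.
\textbf{6} (1997).

\bibitem{PR} A.~Polishchuk and E.~Rains, \emph{Algebra of global sections of
$\psi$-bundles on $\mbar_{0,n}$}, arXiv:2405.21062.

\bibitem{Sc} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and
Efficiency}, Springer, 2003.

\bibitem{Ta1} D.~Tang, \emph{A formula on $g=1$ quantum $K$-invariants},
arXiv:2411.06053.

\bibitem{Ta2} D.~Tang, \emph{Reconstruction of $g=1$ permutation equivariant
quantum $K$-invariants}, arXiv:2502.06187.

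\bibitem{To} B.~Totaro, \emph{Configuration spaces of algebraic varieties},
Topology \textbf{35} (1996).

\end{thebibliography}

\end{document}
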